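\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Ss}{\mathbb S}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\PP}{\mathcal P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Contracting billiards in polytopes]{Finitely many ergodic SRB measures for billiards in polytopes with analytic reflection laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study billiards in convex polytopes of any dimension with a prescribed analytic reflection law that contracts angles towards the normal. We prove that there are finitely many ergodic SRB measures, that their basins cover almost every point, and that their components mix exponentially. If the contraction is strong, this holds for every polytope satisfying two explicit conditions on the normals. If the law extends analytically to a contraction of the sphere, it holds for almost every polytope, however weak the contraction. Neither uniform hyperbolicity nor a complexity bound is assumed.
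\end{abstract}

\maketitle

\section{Introduction}

A basic problem about a dissipative system is to describe the statistics of Lebesgue typical orbits. Billiards with flat walls are a natural testing ground, since all their hyperbolicity comes from the reflection law.

The tables considered here are convex polytopes in $\Rr^d$. A particle that meets a wall at an angle $\theta$ from the normal leaves it, in the plane of incidence, at a smaller angle $f(\theta)$~\cite{AMS,MPS}. Two standard examples, with $0<\sigma<1$, are the linear law $f(\theta)=\sigma\theta$ and the law $\sin f(\theta)=\sigma\sin\theta$, which multiplies the tangential velocity by $\sigma$~\cite{BFL}.

For polygons without parallel sides facing each other, Del Magno, Lopes Dias, Duarte and Gaiv\~ao~\cite{DLDG}, extending~\cite{DLDGP}, proved that almost every orbit is described by one of finitely many ergodic Sinai--Ruelle--Bowen (SRB) measures. For $d\ge3$, Duarte, Gaiv\~ao and Soufi~\cite{DGS} proved partial hyperbolicity for all polytopes. They also proved uniform hyperbolicity for generic polytopes when the table is obtuse or the law is nearly specular. We know of no published result on the existence of SRB measures for these billiards when $d\ge3$.

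We obtain existence, finiteness and exponential mixing in every dimension, for laws fixed in advance. A polytope with unit normals $n_1,\dots,n_N$ is \emph{spanning} if any $d$ of the normals are linearly independent~\cite{DGS}. Put
\[
\eta(P)=\min_{a\ne b}|\ip{n_a}{n_b}|,\qquad \lambda(f)=\max|f'|.
\]
A law is \emph{globally analytic} if it extends to an odd, $2\pi$-periodic, real analytic function $F$ with $\max|F'|<1$.

\begin{theorem}\label{main}
Let $P\subset\Rr^d$, $d\ge2$, be a convex polytope with $N$ facets, and let $f$ be a contracting reflection law. Assume one of the following.
\begin{itemize}
\item[(A)] $P$ is spanning, $f$ is real analytic, and $\lambda(f)\le\eta(P)/(30N)$.
\item[(B)] $f$ is globally analytic, and $P$ lies outside a set of polytopes, depending on $f$, of zero measure and first category.
\end{itemize}
Then the billiard map has finitely many ergodic SRB measures. They are hyperbolic, their basins cover Lebesgue almost every point, and every SRB measure is a convex combination of them. Each of them splits into finitely many Bernoulli components with exponential decay of correlations for H\"older observables.
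\end{theorem}

Case (A) has no unspecified exceptional set. It applies to every spanning polytope without perpendicular facets and every sufficiently contracting linear law. An example is the regular tetrahedron with $\sigma\le1/360$. Case (B) applies to the law $\sin f(\theta)=\sigma\sin\theta$ for every $\sigma\in(0,1)$. The theorem does not cover the linear law with $\sigma$ above the threshold in (A), nor non-convex tables.

Palis~\cite{Palis} conjectured that a dense set of systems have finitely many physical measures whose basins cover almost everything. For each globally analytic law, Theorem~\ref{main} confirms this in the finite-dimensional family of billiards in polytopes with $N$ facets.

Two obstacles appear when $d\ge3$. First, an orbit may bounce near an acute edge for an arbitrarily long time, with no expansion along the edge. Second, the linear bound on the branching number in~\cite{DLDG} uses the monotonicity of planar singularity curves, which has no known analogue. In higher dimensions a complexity bound is usually a hypothesis~\cite{BT,Chernov,Szasz}. For piecewise affine \emph{expanding} maps, Buzzi~\cite{Buzzi} constructed absolutely continuous invariant measures generically, and Tsujii~\cite{Tsujii} did so without exception. In a billiard, however, the cuts of an unstable leaf move with the stable coordinate, so these results do not apply.

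We do not estimate the branching number. If thin unstable pieces fail to grow, then a stationary limit of their orbits returns to the singular set with positive frequency. Finite generation of modules of analytic functions shows that the rescaled distances to the singular set obey the linearized dynamics. They must therefore grow, which is a contradiction. The use of finite generation to bound an infinite family of analytic functions goes back to Bautin; see~\cite{FY}. The scheme of deducing statistical properties from a growth lemma follows~\cite{Chernov,DLDG}, and the norms of the last section are modelled on those of Demers and Liverani~\cite{DL}.

Section~\ref{s:map} defines the billiard map, and Section~\ref{s:generic} describes the polytopes allowed in (B). The growth lemma is proved in Section~\ref{s:growth}. SRB measures are constructed in Section~\ref{s:srb}. Their basins are studied in Section~\ref{s:basins} and their mixing properties in Section~\ref{s:mixing}.

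\section{Billiard map}\label{s:map}

Let $m=d-1$ and let $\Ss$ be the unit sphere of $\Rr^d$. Write
\[
P=\{x:\ y_a(x)\ge0,\ 1\le a\le N\},\qquad y_a(x)=\ip x{n_a}-h_a,
\]
where each inequality defines a facet $F_a$ in the hyperplane $H_a=\{y_a=0\}$. Such polytopes form an open subset of $(\Ss\times\Rr)^N$, and measure and category refer to this space. We take $P$ spanning and of diameter at most one. The indices $a$ are called \emph{letters}. The $m$-dimensional volume of a set $K$ is $|K|$. Unless stated otherwise, positive constants $c,C$ depend only on $P$ and $f$.

A \emph{contracting reflection law} is an odd $C^2$ function $f$ on $[-\pi/2,\pi/2]$ with $f'>0$ in the interior and $\lambda(f)<1$. In case (B), let $F$ be its analytic extension and $\lambda=\max|F'|$. In case (A), put $F(\theta)=F(\pi-\theta)=f(\theta)$ for $0\le\theta\le\pi/2$, and $\lambda=\lambda(f)$. For $v\in\Ss$ with $\ip v{n_a}=-\cos\theta$, $0\le\theta\le\pi$, define
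\[
R_av=\cos F(\theta)\,n_a+\alpha(\theta)\big(v-\ip v{n_a}n_a\big),\qquad \alpha(\theta)=\frac{\sin F(\theta)}{\sin\theta}.
\]
Put $\kappa=\sin(\lambda\pi/2)$ and $c_0=\cos(\lambda\pi/2)$. Since $|F(\theta)|\le\lambda\min(\theta,\pi-\theta)$, we have $|\alpha|\le\kappa$, and $R_a$ takes values in the cap
\[
\Gamma_a=\{v\in\Ss:\ \ip v{n_a}\ge c_0\}.
\]
The singular values of $DR_a$ are among $|F'|$ and $|\alpha|$, so $R_a$ is $\kappa$-Lipschitz for the spherical distance. In case (B), $\cos F$ and $\alpha$ are analytic functions of $\cos\theta$. Hence $R_av$ is analytic in $(n_a,v)\in\Ss^2$.

The phase space $M$ is the disjoint union of the sets $F_a\times\{v\in\Ss:\ip v{n_a}\ge0\}$. Suppose that $x$ is interior to a facet, and that the ray from $x$ with strictly inward direction $v$ leaves $P$ at an interior point $x'$ of $F_b$. Then we set
\[
\Phi(x,v)=(x',R_bv).
\]
The map $\Phi$ is injective. It is piecewise affine on each \emph{leaf} $F_a\times\{v\}$, $\ip v{n_a}>0$, and almost every point of each leaf has an infinite forward orbit.

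\begin{defn}
An \emph{SRB measure} is an invariant Borel probability whose conditional measures on the leaves are absolutely continuous. The \emph{basin} of a measure $\mu$ is the set of points whose empirical measures converge weakly to $\mu$.
\end{defn}

We will see that local unstable manifolds are open subsets of leaves, so this is the notion of SRB measure used in~\cite{DLDG}.

\subsection{Expansion along the leaves}
For $v\in\Gamma_a$, the projection onto $H_a$ along $v$ is
\[
\pi_{a,v}x=x-y_a(x)\,v/\ip v{n_a}.
\]
Given letters $a_0,\dots,a_L$ and $v_0\in\Gamma_{a_0}$, put $v_k=R_{a_k}v_{k-1}$ and
\[
T=D\pi_{a_0,v_0}\cdots D\pi_{a_{L-1},v_{L-1}}\colon n_{a_L}^\perp\to n_{a_0}^\perp .
\]
Along a billiard orbit, $T$ is the inverse of the derivative of $\Phi^L$ on the leaf. If all the letters belong to a set $I$, then $T$ fixes every vector of $G_I=\bigcap_{a\in I}n_a^\perp$. Note that $G_I=0$ exactly when $\#I\ge d$. The next lemma is a version, modulo $G_I$, of the expansion estimate of~\cite{DGS}.

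\begin{lemma}\label{l:exp}
We have $\|T\|\le1/c_0$. Moreover, for every $\ell$ there is $\gamma_\ell>0$ with the following property. If $a_0,\dots,a_L\in I$, and $a_1\dots a_L$ contains $r$ disjoint blocks of length at most $\ell$, each containing all the letters of $I$, then the map induced by $T$ modulo $G_I$ has norm at most $c_0^{-1}e^{-\gamma_\ell r}$.
\end{lemma}

\begin{proof}
Let $\|\xi\|_k^2=|\xi|^2-\ip\xi{v_k}^2$. On $n_{a_k}^\perp$ this norm lies between $c_0|\xi|$ and $|\xi|$. Take $\xi_L\in n_{a_L}^\perp$, and put $\xi_k=D\pi_{a_k,v_k}\xi_{k+1}$ and $q_k=\ip{\xi_k}{v_{k-1}}$. For $k\ge1$ we have $\ip{\xi_k}{v_k}=\alpha_kq_k$ with $|\alpha_k|\le\kappa$. Thus
\[
\|\xi_k\|_k^2-\|\xi_{k-1}\|_{k-1}^2=(1-\alpha_k^2)q_k^2,\qquad
\xi_{k+1}-\xi_k=(q_{k+1}-\alpha_kq_k)v_k .
\]
So no backward step increases these norms, or the associated quotient norms.

It remains to treat a single block $a_1\dots a_L$ with $L\le\ell$. Let $\xi_L$ have norm one and minimal norm in its class modulo $G_I$, and put $Q=\sum q_k^2$. The second identity gives $|\xi_L-\xi_k|\le2\sqrt{\ell Q}$ for $1\le k\le L$. Hence $|\ip{\xi_L}{n_a}|\le2\sqrt{\ell Q}$ for all $a\in I$, which forces $Q\ge c/\ell$. The first identity now gives $\|\xi_0\|_0^2\le1-c(1-\kappa^2)/\ell$.
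\end{proof}

\begin{lemma}\label{l:stat}
Let $(a_k)$ be a stationary random sequence of letters, and let $I$ be the random set of letters occurring in it. Almost surely there is $\gamma>0$ such that, for all large $L$ and all $v_0\in\Gamma_{a_0}$, the norm of $T$ modulo $G_I$ is at most $e^{-\gamma L}$. If $\#I<d$, every bounded sequence with $x_k=\pi_{a_k,v_k}x_{k+1}$ satisfies $x_0\in\bigcap_{a\in I}H_a$.
\end{lemma}

\begin{proof}
Almost surely, every block that occurs does so with positive frequency. This gives the first claim. For the second, choose $o\in\bigcap_{a\in I}H_a$. Then $x_0-o=T(x_L-o)$ for all $L$, so $x_0-o\in G_I$.
\end{proof}

\subsection{Beams}
\begin{defn}
A \emph{beam} is a set $B=K\times\{v\}$, where $v\in\Gamma_a$ and $K\subset F_a$ is compact and convex with $|K|>0$. Its normalized Lebesgue measure is denoted by $\nu_B$ or $\nu_{K,v}$.
\end{defn}

For such a beam and a letter $b$, put
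\[
J_b=\frac{\max(0,-\ip v{n_b})}{\ip v{n_a}},\qquad K_b=F_b\cap\pi_{a,v}^{-1}K,\qquad p(b)=\frac{J_b|K_b|}{|K|}.
\]
By convexity of $P$,
\[
\Phi_*\nu_B=\sum_b p(b)\,\nu_{K_b,R_bv}.
\]
This defines a Markov chain $B_k=K_k\times\{v_k\}$ on the space of beams. We denote its transition operator by $\PP$, its letters by $a_k$ and its transition probabilities at time $k$ by $p_k(\cdot)$. It is realized by choosing $z$ with law $\nu_{B_0}$ and following the itinerary of $z$. Given $B_0,\dots,B_k$, the point $\Phi^kz=(x_k,v_k)$ has law $\nu_{B_k}$.

For $x\in K$, let $\tau(K,x)$ be the largest $\tau$ with $x+\tau(K-K)\subset K$.

\begin{lemma}\label{l:convex}
If $K'\subset K$ are convex and $|K'|\ge p|K|$, then $K'-K'\supset\frac pm(K-K)$. If $x$ is uniformly distributed in $K$, then $\Pp(\tau(K,x)<t)\le Ct$.
\end{lemma}

\begin{proof}
If $K$ has width $w$ in some direction, its sections orthogonal to that direction have volume at most $m|K|/w$. So $K'$ has width at least $pw/m$. Widths are the support functions of difference bodies, and the first claim follows.

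If $o$ is the centroid of $K$, then $K-K\subset(m+1)(K-o)$. The set $o+(1-t)(K-o)$ has relative volume at least $1-mt$, and each of its points $x$ satisfies $x+t(K-o)\subset K$.
\end{proof}

\section{Generic polytopes}\label{s:generic}

We use homogeneous coordinates $X=(x,r)\in\Rr^{d+1}$, with $y_a(X)=\ip x{n_a}-rh_a$. A point $x$ is identified with $(x,1)$ and a vector $\xi$ with $(\xi,0)$. The maps $\pi_{a,v}$ become linear. Put $Y_a=\ker y_a$ and $Z_I=\bigcap_{a\in I}Y_a$.

In this section $f$ is globally analytic. Let $\mathbf a=(a_k)$ be any sequence of period $n$, whose set of letters $I$ has at least two elements. It need not be the itinerary of an orbit. Since the maps $R_a$ are contractions, there is a unique $n$-periodic sequence with $v_k=R_{a_k}v_{k-1}$. By the implicit function theorem it depends analytically on the normals. Define
\[
T_{\mathbf a}=\pi_{a_0,v_0}\cdots\pi_{a_{n-1},v_{n-1}}\colon Y_{a_0}\to Y_{a_0}.
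\]

\medskip\noindent
{\bf Condition G:} $P$ is spanning, any $d+1$ of the forms $y_a$ are linearly independent, and for every $\mathbf a$ as above:
\begin{enumerate}
\item $\ip{v_{k-1}}{n_{a_k}}\ne0$ for all $k$;
\item for each $j\in I\setminus\{a_0\}$, every $T_{\mathbf a}$-invariant subspace of $Y_{a_0}\cap Y_j$ is contained in $Z_I$.
\end{enumerate}

\begin{proposition}\label{p:generic}
Condition G holds outside a countable union of proper analytic subsets of $(\Ss\times\Rr)^N$.
\end{proposition}

\begin{proof}
The two independence requirements are clearly generic. Given these, (2) holds as soon as the forms $y_j\circ T_{\mathbf a}^i$, $i\ge0$, have rank at least $\min(\#I-1,d)$ on $Y_{a_0}$. Both this rank condition and (1) fail on analytic subsets of the connected manifold $(\Ss\times\Rr)^N$. So it suffices to verify each of them at one parameter, which need not define a polytope. If all the normals coincide, then $v_k=n_{a_k}$ and (1) holds.

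For the rank condition we may assume $\#I\le d+1$. Indeed, we can give several letters the same parameters, keeping $a_0$ and $j$ distinct. Take
\[
n_a=\big(\varepsilon u_a,\sqrt{1-\varepsilon^2|u_a|^2}\big),\qquad h_a=\varepsilon g_a,
\]
with $u_a\in\Rr^{d-1}$, $u_{a_0}=0$ and $g_{a_0}=0$. For $\zeta\in\Rr^I$, put $u_\zeta=\sum\zeta_au_a$, $g_\zeta=\sum\zeta_ag_a$ and
\[
l_\zeta(x',r)=\ip{x'}{u_\zeta}-rg_\zeta ,
\]
where $x'$ denotes the first $d-1$ coordinates of $x$. Let $(e_a)$ be the standard basis of $\Rr^I$, let $\Sigma\subset\Rr^I$ be the subspace of vectors with zero sum, and put $\delta_k=e_{a_k}-e_{a_{k+1}}$. Let $\varrho=\alpha(\pi)\in(-1,1)$, and let $m_k$ be the periodic solution of
\[
m_k=\varrho m_{k-1}+(1-\varrho)e_{a_k}.
\]
Linearizing $R_a$ gives $v_k=(\varepsilon u_{m_k},1)+O(\varepsilon^2)$. On $Y_{a_{k+1}}$, in the coordinates $(x',r)$, we have $y_{a_k}=\varepsilon l_{\delta_k}+O(\varepsilon^3)$. Therefore
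\[
T_{\mathbf a}=\mathrm{Id}-\varepsilon^2D+O(\varepsilon^3),\qquad D=\sum_{k=0}^{n-1}(u_{m_k},0)\,l_{\delta_k}.
\]
Also $y_j=\varepsilon l_{\zeta_0}+O(\varepsilon^3)$ on $Y_{a_0}$, where $\zeta_0=e_j-e_{a_0}$. It is thus enough to arrange that the forms $l_{\zeta_0}\circ D^i$ have rank $\dim\Sigma=\#I-1$.

Define operators $S$ and $L$ on $\Sigma$ by
\[
\ip{S\zeta}{\zeta'}=\ip{u_\zeta}{u_{\zeta'}},\qquad L\zeta=\sum_k\ip\zeta{m_k}\delta_k .
\]
Since $\sum\delta_k=0$, we have $l_\zeta\circ D=l_{LS\zeta}$ for $\zeta\in\Sigma$. Put $b_k=\ip\zeta{m_k}$, so that $\zeta_{a_k}=(b_k-\varrho b_{k-1})/(1-\varrho)$. Then
\[
\ip{L\zeta}\zeta=\frac{1+\varrho}{2(1-\varrho)}\sum_k(b_{k+1}-b_k)^2,
\]
which is positive for $0\ne\zeta\in\Sigma$.

We construct a positive semidefinite $S$ of corank one for which $\zeta_0$ is a cyclic vector of $LS$. Start with $S=0$. Suppose that $S$ has rank at most $i$ and that the vectors $\zeta_s=(LS)^s\zeta_0$, $0\le s\le i$, are independent, with span $E\ne\Sigma$. Choose $\phi$ orthogonal to $\zeta_0,\dots,\zeta_{i-1}$, with $\ip\phi{\zeta_i}\ne0$ and $L\phi\notin E$. Each of the last two requirements excludes only a proper subspace, since $L\phi\notin E$ whenever $0\ne\phi\perp E$. Replacing $S$ by $S+t\phi\phi^{*}$ leaves $\zeta_0,\dots,\zeta_i$ unchanged. It puts $\zeta_{i+1}$ outside $E$ for all $t>0$ but at most one. After $\dim\Sigma-1$ steps we have the required $S$.

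Its rank is at most $d-1$, so it comes from some choice of the $u_a$. Choose the $g_a$ so that $g_\zeta$ does not vanish identically on $\ker S$. Then $\zeta\mapsto l_\zeta$ is injective on $\Sigma$, and the proof is complete.
\end{proof}

From now on, in case (B), we assume Condition G.

\section{Growth of thin beams}\label{s:growth}

Let $s_1(K)\le\dots\le s_m(K)\le1$ be the semi-axes of the John ellipsoid $\mathcal E$ of $K-K$. Recall that $\mathcal E\subset K-K\subset\sqrt m\,\mathcal E$. In particular, $\prod s_i(K)$ is comparable to $|K|$. Along the chain, define $\Delta_k\in\Rr^m$ by
\[
\Delta_{k,i}=\log\frac{s_i(K_{k+1})}{s_i(K_k)}.
\]
Lemmas~\ref{l:exp} and~\ref{l:convex} and the formula for $p_k$ give
\begin{equation}\label{e:incr}
\begin{split}
\Delta_{k,i}&\ge\log p_k(a_{k+1})-C,\\
\textstyle\sum_i\Delta_{k,i}&\ge\log p_k(a_{k+1})-\log|\ip{v_k}{n_{a_{k+1}}}|-C.
\end{split}
\end{equation}
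Moreover, $\Pp(p_k(a_{k+1})<t)\le Nt$. So the negative parts of the $\Delta_{k,i}$ have uniformly exponential tails. Taking minima coordinatewise, put
\[
g_n(B)=\frac1n\sum_{k<n}\Ee\big[\min(\Delta_k,n^2)\mid B_0=B\big].
\]

\begin{proposition}\label{p:drift}
There is $n$ such that no convex combination of vectors $g_n(B)$ with $s_1(K)\le e^{-2n^3}$ has all its coordinates at most $1/n$.
\end{proposition}

The proof is by contradiction and occupies the next three subsections.

\subsection{Limit orbits}
Suppose that such a combination exists for every $n$. Use it as the law of $B_0$, and run the chain together with its orbit for $n$ steps. Since the negative parts of the increments have bounded mean, the probability that some $\Delta_{k,1}$ exceeds $n^2$ is $O(1/n)$. So $s_1(K_k)\le e^{-n^3}$ for all $k\le n$, with probability tending to one.

Write $D_k=K_k-K_k$ and $\tau_k=\tau(K_k,x_k)$. If $a_k\in I$ and $\#I\ge2$, let $w^I_k$ be the inradius of the image of $D_k$ in $n_{a_k}^\perp/G_I$. At time $k$ we record
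\[
a_k,\ x_k,\ v_k,\ p_k,\ \tau_k,\ s_1(K_k),\ \Delta_k,\ w^I_{k+1}/w^I_k,\ y_j(x_k)/w^I_k
\]
for all $I$ and $j$. Undefined entries are set equal to one. Allowing infinite values, the record lies in a compact metric space. Move the origin of time to a uniformly chosen $k\le n$, and take a weak limit of the laws along a subsequence. We obtain a stationary process indexed by $\mathbb Z$, with shift $\mathsf T$.

Almost every sample $\omega$ is a coordinatewise limit of records of true orbit segments, whose lengths tend to infinity in both directions. Fix such an \emph{approximating sequence}, and mark its quantities with a tilde. From now on, unmarked symbols denote limits. Let $I$ be the set of letters in $\omega$. It has at least two elements, since $a_k\ne a_{k+1}$. Put $G=G_I$, $\wt w_k=\wt w_k^I$ and
\[
W_k=\lim\frac{\wt w_k}{\wt w_0},\qquad t_{k,j}=\lim\frac{y_j(\wt x_k)}{\wt w_0}.
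\]

\begin{lemma}\label{l:limit}
The following hold almost surely.
\begin{enumerate}
\item $v_{k+1}=R_{a_{k+1}}v_k$, $x_k=\pi_{a_k,v_k}x_{k+1}$, $\tau_k>0$ and $\ip{v_k}{n_{a_{k+1}}}<0$.
\item The limit $g=\lim L^{-1}\sum_{k<L}\Delta_k$ exists, and $\Ee g\le0$ coordinatewise.
\item $p_k(a_{k+1})>0$, and $p_k(b)=0$ for $b\notin I$.
\item $0<W_k<\infty$, the limit $\chi=\lim L^{-1}\log W_L$ exists, and $W_L\ge c(2N)^{-L}$ for all large $L$.
\item For $j\in I\setminus\{a_k\}$ we have $t_{k,j}>0$. If $t_{k,j}<\infty$, then $y_j(x_k)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The negative parts of the increments are uniformly integrable, so $\Ee\Delta_0\le0$ in the limit. Hence $\Delta_0$ is integrable, and (2) follows from the ergodic theorem. By~\eqref{e:incr}, $\log|\ip{v_0}{n_{a_1}}|$ is integrable too. Together with Lemma~\ref{l:convex} and continuity, this gives (1).

The identity $\Pp(a_1=b\mid a_i,p_i,\ i\le0)=p_0(b)$ passes to the limit. By recurrence, $I$ is determined by the past letters. Since $a_1\in I$, we get (3).

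Lemmas~\ref{l:exp} and~\ref{l:convex} give
\[
c\,p_k(a_{k+1})\le\frac{W_{k+1}}{W_k}\le\frac C{|\ip{v_k}{n_{a_{k+1}}}|},\qquad W_L\ge c\prod_{k<L}p_k(a_{k+1}).
\]
The product is smaller than $(2N)^{-L}$ with probability at most $2^{-L}$. The ergodic theorem and the Borel--Cantelli lemma give (4).

The linear part of $y_j$ on $n_{a_k}^\perp$ is nonzero and vanishes on $G$. As $y_j\ge0$ on $\wt x_k+\wt\tau_k\wt D_k$, we have $y_j(\wt x_k)\ge c\wt\tau_k\wt w_k$. So $t_{k,j}>0$. If $\#I\ge d$, then $\wt w_0$ is comparable to $s_1(\wt K_0)$, which tends to zero. If $\#I<d$, then $y_j(x_k)=0$ by Lemma~\ref{l:stat}. This proves (5).
\end{proof}

\subsection{Linearization near the singular set}
Let
\[
S=\{(k,j):\ k\ge0,\ j\in I\setminus\{a_k\},\ t_{k,j}<\infty\}.
\]
This set lists the times at which the orbit approaches the boundary of a facet at the scale of the beam. By recurrence, $S$ is almost surely empty or infinite.

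Let $A_k\colon Y_{a_0}\to Y_{a_k}$ be the inverse of $\pi_{a_0,v_0}\cdots\pi_{a_{k-1},v_{k-1}}$. It exists by Lemma~\ref{l:limit}(1). Put
\[
\ell_{k,j}=y_j\circ A_k,\qquad E(\omega)=\bigcap_{(k,j)\in S}\ker\ell_{k,j}\ \supset Z_I .
\]
Clearly $A_kE(\omega)\subset E(\mathsf T^k\omega)$. So $\dim E$ does not decrease along the shift, and stationarity gives
\begin{equation}\label{e:equiv}
A_kE(\omega)=E(\mathsf T^k\omega)\quad\text{almost surely}.
\end{equation}

The next proposition is the only step in the proof of the growth lemma where the alternative (A) or (B) is used.

\begin{proposition}\label{p:linear}
Almost surely there is $X\in Y_{a_0}$ with $t_{k,j}=\ell_{k,j}(X)$ for all $(k,j)\in S$.
\end{proposition}

We need two classical results. The first is due to Frisch~\cite{Frisch}: the ring of real analytic functions on $\Ss$ is Noetherian.

The second is Cartan's theorem on division with bounds~\cite[Chapter~II, Section~D]{GR}. Let $\mathcal F$ be a family of bounded holomorphic maps from a ball $U\subset\mathbb C^d$ to $\mathbb C^q$. The module generated by their germs at the centre is generated by finitely many $\varphi^1,\dots,\varphi^s\in\mathcal F$. There are a neighbourhood $U'$ of the centre and a constant $C'$ such that every $\varphi\in\mathcal F$ can be written on $U'$ as
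\begin{equation}\label{e:cartan}
\varphi=\sum_i\psi_i\varphi^i,\qquad\sup_{U'}|\psi_i|\le C'\sup_U|\varphi|,
\end{equation}
with holomorphic scalar coefficients $\psi_i$.

\begin{proof}[Proof of Proposition~\ref{p:linear} in case (A)]
Write $\eta=\eta(P)$. Every $v\in\Gamma_a$ is within $\eta/4$ of $n_a$. So a transition from $a$ to $b$ requires $\ip{n_a}{n_b}\le-\eta$, and then $R_b$ is analytic near $\Gamma_a$. Extend it off the sphere by composing with the radial retraction. There is $0<\rho\le\eta/4$ such that, on every complex ball of radius $\rho$ centred in $\Gamma_a$, this extension is holomorphic and $2\kappa$-Lipschitz. On such a ball $|\ip v{n_b}|\ge\eta/2$. Hence the flight $x\mapsto x'=x-y_b(x)v/\ip v{n_b}$ is holomorphic, and
\[
|x'|\le(4/\eta)(|x|+|h_b|).
\]

Suppose that the conclusion fails with positive probability. Failure means that some linear relation among the forms $\ell_{k,j}$, $(k,j)\in S$, is not satisfied by the numbers $t_{k,j}$. So there are $q$ and $\varepsilon>0$ such that, with positive probability, one can find real coefficients indexed by $S\cap\{k\le q\}$ with
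\[
\sum|c_{k,j}|=1,\qquad\sum c_{k,j}\ell_{k,j}=0,\qquad\Big|\sum c_{k,j}t_{k,j}\Big|\ge\varepsilon .
\]
Fix a typical $\omega$ such that $\mathsf T^n\omega$ has this property for infinitely many $n\geq0$. Call the corresponding coefficients $c^n_{k,j}$.

Let $U$ be the complex ball of radius $\rho$ about $v_0$. For $x\in H_{a_0}$ and $v\in U$, let $x_k(x,v)$ and $v_k(v)$ be obtained by following the letters of $\omega$ with the maps above. For the selected times $n$, put
\[
\varphi_n(x,v)=\sum c^n_{k,j}\,y_j\big(x_{n+k}(x,v)\big).
\]
This is an affine function of $x$. We identify it with the vector of its coefficients, which is holomorphic on $U$.

We can write $\varphi_n(x,v)=\Psi_n(x_n(x,v),v_n(v))$, where $\Psi_n$ involves at most $q$ collisions and is affine in its first variable. The coefficients of $\Psi_n$ are bounded, uniformly in $n$, on the ball of radius $\rho$ about $v_n$. They vanish at its centre, because of the linear relation. Since $|v_n(v)-v_n|\le(2\kappa)^n\rho$, the Schwarz lemma gives
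\[
\sup_U|\varphi_n|\le C_q(2\kappa)^n(4/\eta)^n .
\]

Apply~\eqref{e:cartan} to the family $\{\varphi_n\}$. Evaluate at $(\wt x_0,\wt v_0)$, divide by $\wt w_0$ and pass to the limit along the approximating sequence. Each generator contributes a finite limit, since it involves only pairs in $S$. The limit for $\varphi_n$ has modulus at least $\varepsilon W_n$. By Lemma~\ref{l:limit}(4),
\[
c\,\varepsilon(2N)^{-n}\le C(\omega)\,(8\kappa/\eta)^n
\]
for infinitely many $n$. This is impossible, because $16N\kappa/\eta\le8\pi/30<1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:linear} in case (B)]
We show that $E=Z_I$ almost surely when $S\ne\emptyset$. This suffices. Indeed, finitely many of the forms $\ell_{k,j}$ then separate the points of $Y_{a_0}/Z_I$, and so do their approximations, uniformly. Hence $(\wt x_0,1)/\wt w_0$ is bounded modulo $Z_I$, and any limit point gives $X$.

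Suppose otherwise. By~\eqref{e:equiv} and stationarity, we can fix $I,i,j$ so that the following event $\Omega_0$ has positive probability: the set of letters is $I$, $a_0=i$, $(0,j)\in S$ and $E\ne Z_I$. Put $Y=Y_i/Z_I$, and regard $E$ as a nonzero subspace of $Y$.

The analytic maps $\varphi\colon\Ss\to Y^*$ form a Noetherian module over the analytic functions on $\Ss$. For a submodule $\mathcal M$, let $\Omega(\mathcal M)$ be the part of $\Omega_0$ where $\varphi(v_0)$ vanishes on $E$ for all $\varphi\in\mathcal M$. Choose $\mathcal M$ maximal among the submodules that contain the constant map $y_j$ and satisfy $\Pp(\Omega(\mathcal M))>0$. By maximality:
\begin{itemize}
\item[($*$)] if $\varphi(v_0)$ vanishes on $E$ on a subset of $\Omega(\mathcal M)$ of positive probability, then $\varphi\in\mathcal M$.
\end{itemize}

By recurrence, there is a word $a_0\dots a_n$, containing all the letters of $I$ and with $a_0=a_n=i$, that occurs on a subset $\Omega'$ of $\Omega(\mathcal M)\cap\mathsf T^{-n}\Omega(\mathcal M)$ of positive probability. Put $R=R_{a_n}\cdots R_{a_1}$. Let $\widehat A(v)\colon Y\to Y$ be the composition, along this word and with initial velocity $v$, of the maps
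\[
X\mapsto\ip{v_{k-1}}{n_{a_k}}X-y_{a_k}(X)\,v_{k-1}.
\]
It is analytic on the whole sphere. On $\Omega'$, the map $\widehat A(v_0)$ is a multiple of $A_n$. So~\eqref{e:equiv} and ($*$) give
\begin{equation}\label{e:module}
\big(v\mapsto\varphi(Rv)\circ\widehat A(v)\big)\in\mathcal M\qquad\text{for all }\varphi\in\mathcal M.
\end{equation}

Let $Y(v)$ be the common kernel of the forms $\varphi(v)$, $\varphi\in\mathcal M$. The nonempty set $\mathcal Z=\{v:Y(v)\ne0\}$ is the common zero set of the determinants of $\dim Y$ elements of $\mathcal M$. If $\psi$ is one of these determinants, then $\psi(Rv_0)=0$ on $\Omega'$. By ($*$), $(\psi\circ R)\varphi\in\mathcal M$ for every constant $\varphi\in Y^*$. Hence $\psi\circ R$ vanishes on $\mathcal Z$.

Thus $R\mathcal Z\subset\mathcal Z$. As $\mathcal Z$ is closed, it contains the fixed point $v_*$ of the contraction $R$. By~\eqref{e:module}, $\widehat A(v_*)$ preserves the nonzero subspace $Y(v_*)\subset\ker y_j$. Let $\mathbf a$ be the periodic extension of the word. By part (1) of Condition~G, $\widehat A(v_*)$ is a nonzero multiple of $T_{\mathbf a}^{-1}$. This contradicts part (2).
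\end{proof}

\subsection{Growth rates}
Fix a typical $\omega$, and let $\gamma$ be given by Lemma~\ref{l:stat}. For a fixed large $L$, let $\wt A$ be the derivative of $\Phi^L$ on the leaf along an approximating orbit. It expands by at least $e^{\gamma L}$ modulo $G$.

We first discard the facets outside $I$. Consider the sequences $x'_k\in H_{a_k}$ such that
\[
x'_k=\pi_{a_k,\wt v_k}x'_{k+1},\qquad x'_0\in\wt K_0,\qquad y_j(x'_k)\ge0\quad(j\in I,\ 1\le k\le L).
\]
Their endpoints $x'_L$ form a convex set $K^I\supset\wt K_L$. If $x'_L\notin\wt K_L$, then the true orbit of $x_0'$ follows the word up to some time $k<L$ and then leaves $P$ through a facet outside $I$. By Lemma~\ref{l:limit}(3), $|K^I|/|\wt K_L|\to1$. So eventually $K^I-K^I\subset2m\wt D_L$, by Lemma~\ref{l:convex}. It follows that
\begin{equation}\label{e:incl}
2m\wt D_L\supset\{\zeta\in\wt\tau_0\wt A\wt D_0:\ \dist(\zeta,G)\le r\}
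\end{equation}
for each of the two values
\[
r=c_0\min\{y_j(\wt x_k):\ k\le L,\ j\in I\setminus\{a_k\}\},\qquad r=\wt\tau_L\wt w_L .
\]
Indeed, it is enough to check the inequalities $y_j(x'_k)\ge0$ for $x'_L=\wt x_L+\zeta$. For the first value they follow from Lemma~\ref{l:exp}. For the second, $x'_L\in\wt K_L+G$, and the inequalities are invariant under $G$.

\begin{lemma}\label{l:chi}
Almost surely, $\chi>0$.
\end{lemma}

\begin{proof}
If $S$ is empty, the first value of $r$ satisfies $r/\wt w_0\to\infty$. Then~\eqref{e:incl} gives $W_L\ge c\tau_0e^{\gamma L}$.

Suppose that $S$ is nonempty, and take $X$ from Proposition~\ref{p:linear}. By Lemma~\ref{l:limit}(5), $X\notin E$ and $(x_0,1)\in E$. Subtracting a multiple of $(x_0,1)$, we may assume that $X$ is a vector $\xi\in n_{a_0}^\perp$. Let $E'(\omega)$ be the space of vectors of $n_{a_0}^\perp$ that lie in $E(\omega)$. It contains $G$. By~\eqref{e:equiv} and Lemma~\ref{l:stat}, for large $L$,
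\[
\dist\big(A_L\xi,E'(\mathsf T^L\omega)\big)\ge e^{\gamma L}\dist(\xi,E'(\omega))>0 .
\]
By finite dimensionality there is a finite measurable function $Q$ such that
\[
\dist(\zeta,E'(\omega))\le Q(\omega)\sup_{(k,j)\in S}\frac{|\ell_{k,j}(\zeta)|}{t_{k,j}}\qquad\text{for all }\zeta\in n_{a_0}^\perp.
\]
For the sample $\mathsf T^L\omega$ and the vector $\zeta=A_L\xi$, the supremum equals $W_L$. Since $Q(\mathsf T^L\omega)$ is bounded along a subsequence, $\chi\ge\gamma$.
\end{proof}

\begin{lemma}\label{l:lex}
Almost surely $g\ne0$, and the first nonzero coordinate of $g$ is positive.
\end{lemma}

\begin{proof}
Fix $0<\gamma'<\min(\gamma,\chi)$. Let $L$ tend to infinity along a subsequence on which $\tau_L$ is bounded below. In this proof constants may depend on $\omega$, but not on $L$.

Take an approximating orbit far enough along the sequence. Put $\varepsilon=e^{-\gamma'L}$ and $t=\wt w_0/\varepsilon$, so that $t\le\wt w_L$. Let $\mathcal E$ be the John ellipsoid of $\wt D_0$, with semi-axes $s_i$. Let $s_i'$ be the semi-axes of $\wt A\mathcal E$, in increasing order. By Lemma~\ref{l:exp} and by~\eqref{e:incl} with the second value of $r$,
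\begin{equation}\label{e:axes}
s_i'\ge c_0s_i,\qquad s_i(\wt K_L)\ge c\min(s_i',t).
\end{equation}
We claim that
\begin{equation}\label{e:product}
\prod_i\min(s_i',t)\ge\frac c\varepsilon\prod_i\min(s_i,t).
\end{equation}

Put $\Pi_k=(s_1\cdots s_k)^{-1}$, $\Pi_0=1$ and $\Pi_{m+1}=0$. Define $\Pi_k'$ in the same way from the $s_i'$. Then
\[
\prod_i\min(s_i,t)^{-1}=\max_kt^{k-m}\Pi_k ,
\]
and $\Pi_k$ is the largest norm of an exterior product $\phi$ of $k$ elements of the polar ellipsoid $\mathcal E^\circ$. By the definition of $\wt w_0$, there is a unit covector $u$ vanishing on $G$ with $u/\wt w_0\in\mathcal E^\circ$. The map $\wt A^{-*}$ sends $\mathcal E^\circ$ to $(\wt A\mathcal E)^\circ$, has norm at most $1/c_0$, and satisfies $|\wt A^{-*}u|\le\varepsilon$.

Write $\phi=u\wedge\phi'+\phi''$ orthogonally. Then $|\phi'|\le\Pi_k$ and $|\phi''|=|u\wedge\phi|\le\wt w_0\Pi_{k+1}$. Therefore
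\[
\Pi_k'\le C\varepsilon(\Pi_k+t\,\Pi_{k+1}),\qquad 1\le k\le m.
\]
For $k=0$ we have $1\le\wt w_0\Pi_1=\varepsilon t\,\Pi_1$. Multiplying by $t^{k-m}$ proves~\eqref{e:product}.

So some index $i$ satisfies $\min(s_i',t)\ge c\varepsilon^{-1/m}\min(s_i,t)$. For large $L$ this forces $s_i<t$. By~\eqref{e:axes},
\[
s_i(\wt K_L)\ge c\,e^{\gamma'L/m}s_i,\qquad s_{i'}(\wt K_L)\ge c\,s_{i'}\quad\text{for }i'<i.
\]
Pass to the limit along the approximating sequence, and then let $L\to\infty$. Along subsequences we can keep $i$ fixed. We obtain $g_i>0$ and $g_{i'}\ge0$ for $i'<i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:drift}]
By Lemma~\ref{l:lex}, $g_1\ge0$ almost surely. Since $\Ee g_1\le0$, we get $g_1=0$ almost surely. Repeating this with the following coordinates gives $g=0$, which contradicts the same lemma.
\end{proof}

\subsection{Growth lemma}

\begin{theorem}[Growth lemma]\label{t:growth}
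There are constants $0<\beta\le\beta'\le1$ and $\vartheta<1$, and a function $V\ge1$ of the beam depending only on $K$, such that
\[
c|K|^{-\beta}\le V\le C|K|^{-\beta'},\qquad \PP^kV\le C\vartheta^kV+C\quad(k\ge0).
\]
\end{theorem}

\begin{proof}
Take $n$ from Proposition~\ref{p:drift}, and call a beam thin if $s_1(K)\le e^{-2n^3}$. The convex hull of the vectors $g_n(B)$ of thin beams is bounded, and it is disjoint from the set of vectors with all coordinates at most $1/n$. By separation there is a vector $\mathbf b$ with nonnegative coordinates such that $\ip{\mathbf b}{g_n(B)}\ge c$ for all thin beams. A small perturbation makes all its coordinates $b_i$ positive.

Put $V=\prod s_i^{-\varepsilon b_i}$ and $\Xi=\sum_{k<n}\ip{\mathbf b}{\min(\Delta_k,n^2)}$. The variable $\Xi$ is bounded above and has a uniformly exponential lower tail. For thin beams and small $\varepsilon$,
\[
\PP^nV/V\le\Ee e^{-\varepsilon\Xi}\le1-c\varepsilon+C\varepsilon^2<1.
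\]
By~\eqref{e:incr}, $\PP V\le CV$ for all beams when $\varepsilon$ is small. Since $V$ is bounded on beams that are not thin, $\PP^nV\le\vartheta^nV+C$ for some $\vartheta<1$. Iteration gives the second inequality. The first holds because $\prod s_i$ is comparable to $|K|$.
\end{proof}

\section{Existence of SRB measures}\label{s:srb}

For beams on the same facet we use the distance $|K\triangle K'|+\dist(v,v')$. Different facets are kept at a positive distance. By the Blaschke selection theorem, each set $\{|K|\ge\delta\}$ is compact.

Let $\mathcal L_b^v$ carry densities on $F_a$ to densities on $F_b$ by the flight with velocity $v$. Thus $\mathcal L_b^v1_K=J_b1_{K_b}$. Denote by primes the quantities for a second velocity $v'\in\Gamma_a$, and put $\varepsilon=\dist(v,v')$. Then
\begin{equation}\label{e:onestep}
\begin{gathered}
\mathcal L_b^v1_K-\mathcal L_b^{v'}1_K=J_b(1_{K_b}-1_{K_b'})+(J_b-J_b')1_{K_b'},\\
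J_b|K_b\triangle K_b'|\le C\varepsilon,\qquad|J_b-J_b'|\le C\varepsilon .
\end{gathered}
\end{equation}
Indeed, $\pi_{a,v}$ maps $K_b\triangle K'_b$ into the $C\varepsilon$-neighbourhood of the relative boundary of $K$, and its Jacobian on $H_b$ is $J_b$ when $J_b>0$.

Since also $\|\mathcal L_b^v\|_{L^1}\le1$, the operator $\PP$ preserves bounded continuous functions. By Theorem~\ref{t:growth}, the averages $n^{-1}\sum_{k<n}\PP^k(B,\cdot)$ are tight for every $B$. Their limit points are stationary probabilities of the chain. Every stationary probability $\Lambda$ satisfies $\int V\,d\Lambda\le C$, as one sees by applying the growth lemma to truncations of $V$. The measure
\[
\mu_\Lambda=\int\nu_B\,d\Lambda(B)
\]
is invariant under $\Phi$, and so it is an SRB measure.

\begin{proposition}\label{p:srb}
The measure $\mu_\Lambda$ has $m$ positive Lyapunov exponents, along the leaves, and $m$ negative ones. The local unstable manifold of almost every point is a neighbourhood of that point in its leaf. If a set $\mathcal X$ is invariant under some power of $\Phi$, modulo $\mu_\Lambda$, then $\nu_B(\mathcal X)\in\{0,1\}$ for $\Lambda$-almost every $B$.
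\end{proposition}

\begin{proof}
Let $x$ be the position of a point of $M$, and let $b$ be its next letter. On a beam, each of the events $\{|\ip v{n_b}|<t\}$ and $\{\dist(x,\partial F_a)<t\}$ has probability at most
\[
\min(1,Ct/|K|)\le Ct^\beta V.
\]
So both have $\mu_\Lambda$-measure at most $Ct^\beta$. Since $\|D\Phi\|\le C/|\ip v{n_b}|$, the function $\log^+\|D\Phi\|$ is integrable.

A point with an infinite orbit lies on only one of the hyperplanes $H_a$. By Lemma~\ref{l:stat}, almost every itinerary therefore has at least $d$ letters, and the exponents along the leaves are positive. The map induced by $D\Phi$ modulo the leaves is $DR_b$. So the remaining exponents are at most $\log\kappa$.

By the Borel--Cantelli lemma, typical backward orbits approach the boundaries of the facets at most polynomially fast, while the inverse branches contract the leaves exponentially. Hence a small ball in the leaf has all its backward iterates defined and shrinking. This is a local unstable manifold.

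Finally, let $B_0$ have law $\Lambda$ and let $z$ have law $\nu_{B_0}$. By expansion, $B_0$ and the forward itinerary determine $z$ almost surely. If $\mathcal X$ is $\Phi^q$-invariant, martingale convergence gives
\[
\nu_{B_{qk}}(\mathcal X)=\Pp(z\in\mathcal X\mid B_0,\dots,B_{qk})\longrightarrow1_{\mathcal X}(z).
\]
The law of the left side does not depend on $k$. So it takes only the values $0$ and $1$.
\end{proof}

\section{Basins of the ergodic SRB measures}\label{s:basins}

We compare the beams $K\times\{v\}$ and $K\times\{v'\}$. For a bounded function $\varphi$, put
\[
\mathcal R(B,v';\varphi)=\frac1{|K|}\sum_b\int_{F_b}\big(\mathcal L_b^v1_K-\mathcal L_b^{v'}1_K\big)(x)\,\varphi(x,R_bv')\,dx .
\]
Run the chain from $B=K\times\{v\}$, and put $v'_0=v'$ and $v'_k=R_{a_k}v'_{k-1}$. Then $\dist(v_k,v'_k)\le\kappa^k\dist(v,v')$. Induction on $n$ gives
\begin{equation}\label{e:tele}
\begin{split}
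(\nu_{K,v}-\nu_{K,v'})(\varphi\circ\Phi^n)={}&\Ee\big[(\nu_{K_n,v_n}-\nu_{K_n,v_n'})(\varphi)\big]\\
&+\sum_{k<n}\Ee\,\mathcal R\big(B_k,v_k';\varphi\circ\Phi^{n-k-1}\big).
\end{split}
\end{equation}

Fix a sequence of Lipschitz functions $\varphi_i$ that is dense in $C(M)$. Let $\Psi(z)$ be the list of the upper and lower limits of their Birkhoff averages at $z$. Call a set \emph{statistical} if it is the preimage under $\Psi$ of a Borel set. Statistical sets are invariant, and basins are statistical.

\begin{lemma}\label{l:stable}
Let $\varphi$ be either the indicator of a statistical set, or a function of finitely many letters of the forward itinerary with $|\varphi|\le1$. Then
\[
|\nu_{K,v}(\varphi)-\nu_{K,v'}(\varphi)|\le CV(K)\dist(v,v')^\beta .
\]
\end{lemma}

\begin{proof}
Put $\varepsilon=\dist(v,v')$. The telescoping identity~\eqref{e:tele} also holds for test functions of $(a_1,\dots,a_n,x_n)$, and for them its first term vanishes. By~\eqref{e:onestep}, the two laws of $(a_1,\dots,a_n,x_n)$ are therefore at total variation distance at most
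\[
\sum_k\Ee\min\big(2,C\kappa^k\varepsilon/|K_k|\big)\le C\sum_k(\kappa^k\varepsilon)^\beta\,\PP^kV\le CV\varepsilon^\beta .
\]
This proves the claim for functions of the itinerary.

Consider two orbits, with initial velocities $v$ and $v'$, that have the same value of $(a_1,\dots,a_n,x_n)$. Going backwards, step $k$ adds an error $O(\kappa^k)$ to the difference of the positions. By Lemma~\ref{l:exp}, later errors are amplified by at most $1/c_0$. So the two orbits are $C\kappa^k$-close at every time $k\le n$.

Let $\varphi$ be a Lipschitz function, bounded by one, of the maxima and minima over $n_1\le l\le n$ of the $l$-th Birkhoff averages of finitely many $\varphi_i$. Its values on two such orbits differ by $O(1/n_1)$. So its two expectations differ by at most $CV\varepsilon^\beta+O(1/n_1)$. Let $n\to\infty$ and then $n_1\to\infty$. The resulting bound holds for all Lipschitz functions, bounded by one, of finitely many coordinates of $\Psi$. It therefore bounds the total variation distance between the two laws of $\Psi$.
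\end{proof}

Changing $K$ to $K'$ changes $\nu_{K,v}$ by at most $2|K\triangle K'|/|K|$ in total variation. Hence the functions $B\mapsto\nu_B(\mathcal X)$, with $\mathcal X$ statistical, are equicontinuous on each set $\{|K|\ge\delta\}$.

\begin{theorem}\label{t:basins}
There are finitely many ergodic SRB measures $\mu_1,\dots,\mu_r$, and each is of the form $\mu_{\Lambda}$. Their basins cover almost every point of every leaf. Every SRB measure is a convex combination of them.
\end{theorem}

\begin{proof}
Say that a beam has \emph{type} $\mu$ if $\mu$ is ergodic and $\nu_B$ is carried by the basin of $\mu$. The descendants of such a beam have the same type. By the growth lemma, there is $\delta>0$ such that every beam has a descendant with $|K|\ge\delta$. In this compact set, beams of different types are a definite distance apart, by equicontinuity. So there are finitely many types.

Let $\Lambda$ be stationary. Then $\mu_\Lambda$-almost every point lies in the basin of an ergodic measure. By Proposition~\ref{p:srb}, $\Psi$ is almost everywhere constant on $\Lambda$-almost every beam. So $\Lambda$-almost every beam has a type. Let $\mu_1,\dots,\mu_r$ be the types that have positive measure for some stationary $\Lambda$. The normalized restriction $\Lambda_i$ of such a $\Lambda$ to the beams of type $\mu_i$ is stationary. The invariant measure $\mu_{\Lambda_i}$ is carried by the basin of $\mu_i$, and hence equals $\mu_i$.

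Let $\mathcal X$ be the set of points with infinite orbit that lie in none of these basins. The function $u(B)=\nu_B(\mathcal X)$ is bounded and continuous, and $\PP u=u$. If $\Lambda$ is a limit point of the averages of $\PP^k(B,\cdot)$, then
\[
u(B)=\int u\,d\Lambda=0 .
\]
Every leaf is mapped piecewise affinely onto finitely many beams, up to null sets. So $\mathcal X$ is null in every leaf.

Consequently $\mathcal X$ is null for Lebesgue measure and for every SRB measure $\mu$. Integrating Birkhoff averages shows that $\mu$ is the combination of the $\mu_i$ whose weights are the $\mu$-measures of their basins.
\end{proof}

\section{Decay of correlations}\label{s:mixing}

Fix $0<s\le1/2$ with $s\beta'\le\min(\beta,1/(2m))$, and put $\gamma=\beta/4$. For bounded Borel functions $\varphi$, define
\begin{gather*}
\|\varphi\|_0=\sup_B|K|\,|\nu_B(\varphi)|,\qquad\|\varphi\|_u=\sup_B\frac{|\nu_B(\varphi)|}{V^s},\\
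\|\varphi\|_{st}=\sup_{K,\,v\ne v'}\frac{|\nu_{K,v}(\varphi)-\nu_{K,v'}(\varphi)|}{V(K)\dist(v,v')^\gamma}.
\end{gather*}
Let $U\varphi=\varphi\circ\Phi$.

\begin{lemma}\label{l:dyadic}
For convex sets $K,K'\subset F_a$, a velocity $v\in\Gamma_a$ and a Lipschitz function $\psi$,
\begin{gather*}
\Big|\int_K\varphi(x,v)\,dx-\int_{K'}\varphi(x,v)\,dx\Big|\le C|K\triangle K'|^{1/2}\|\varphi\|_u,\\
|\nu_B(\varphi\psi)|\le CV\|\psi\|_{\rm Lip}\|\varphi\|_u .
\end{gather*}
\end{lemma}

\begin{proof}
Decompose the interiors of $K\setminus K'$ and $K'\setminus K$ into maximal dyadic cubes. The cubes of side $2^{-l}$ lie within $C2^{-l}$ of $\partial K\cup\partial K'$. So their total volume is at most $\min(|K\triangle K'|,C2^{-l})$. The average of $\varphi$ on each of them is at most $C2^{l/2}\|\varphi\|_u$ in modulus. Summing over $l$ gives the first inequality.

For the second, write $\psi=\sum_{l\geq0}\psi_l$ on $B$, where $\psi_l$ is constant on the dyadic cubes $Q$ of side $2^{-l}$ and $|\psi_l|\le C2^{-l}\|\psi\|_{\rm Lip}$. By H\"older's inequality,
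\[
\sum_Q\Big|\int_{K\cap Q}\varphi\Big|\le C\|\varphi\|_u\sum_Q|K\cap Q|^{1-s\beta'}\le C2^{l/2}|K|^{1-s\beta'}\|\varphi\|_u .
\]
Sum over $l$ and use $|K|^{-s\beta'}\le CV$.
\end{proof}

\begin{lemma}\label{l:LY}
For all $n$ we have $\|U^n\varphi\|_0\le C_n\|\varphi\|_0$, $\|U^n\varphi\|_u\le C\|\varphi\|_u$ and
\[
\|U^n\varphi\|_u\le C\vartheta^{sn}\|\varphi\|_u+C_n\|\varphi\|_0,\qquad
\|U^n\varphi\|_{st}\le C\kappa^{\gamma n}\|\varphi\|_{st}+C\|\varphi\|_u .
\]
\end{lemma}

\begin{proof}
The first bound follows from $J_b\le1/c_0$. By the growth lemma and Jensen's inequality,
\[
|\nu_B(U^n\varphi)|\le(C\vartheta^{sn}V^s+C)\|\varphi\|_u .
\]
This gives the second bound, and also the third for beams with $V\ge\vartheta^{-n}$. For the other beams $|K|$ is bounded below, and we use the first bound.

Let $\varepsilon=\dist(v,v')$. By~\eqref{e:onestep} and Lemma~\ref{l:dyadic},
\[
|\mathcal R(B,v';\varphi)|\le C\varepsilon^{1/2}|K|^{-1}\|\varphi\|_u .
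\]
Estimating the terms with $\mathcal L^v_b$ and $\mathcal L^{v'}_b$ separately gives $|\mathcal R|\le CV^s\|\varphi\|_u$ instead. The geometric mean of these bounds, with weights $2\gamma$ and $1-2\gamma$, is at most $C\varepsilon^\gamma V\|\varphi\|_u$. Insert this in~\eqref{e:tele}, and use $\PP^kV\le CV$ together with the second bound.
\end{proof}

Put $\|\cdot\|=\|\cdot\|_u+\varepsilon_0\|\cdot\|_{st}$ with $\varepsilon_0$ small. Identify $\varphi$ with the function $B\mapsto\nu_B(\varphi)$. Let $\mathcal B$ be the closure of the bounded Borel functions of finite norm in the Banach space of functions on beams with this norm. It contains the Lipschitz functions. By Lemma~\ref{l:LY}, $U$ is power bounded on $\mathcal B$, and for some $n$,
\[
\|U^n\varphi\|\le\tfrac12\|\varphi\|+C\|\varphi\|_0 .
\]
The unit ball of $\mathcal B$ is totally bounded for $\|\cdot\|_0$, by Lemma~\ref{l:dyadic} and the Arzel\`a--Ascoli theorem. Hennion's theorem~\cite{Hennion} states that such an inequality, together with this compactness, makes the essential spectral radius smaller than one. Hence there are a finite subset $\Theta$ of the unit circle, bounded projections $\mathcal Q_\zeta$ and $\vartheta_1<1$ such that
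\begin{equation}\label{e:spectral}
\Big\|U^n-\sum_{\zeta\in\Theta}\zeta^n\mathcal Q_\zeta\Big\|\le C\vartheta_1^n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{p:generic} and~\ref{p:srb} and Theorem~\ref{t:basins}, only the last sentence of the theorem remains to be proved. Let $\mu=\mu_\Lambda$ be one of the ergodic SRB measures.

For Lipschitz $\psi$, the measure $\psi\mu$ is a bounded functional on $\mathcal B$, by Lemma~\ref{l:dyadic}. So~\eqref{e:spectral} and the mean ergodic theorem show that all eigenvalues of $U$ on $L^2(\mu)$ lie in $\Theta$. They form a finite group, of order $q$ say. Thus $\mu$ splits into $q$ cyclically permuted components, on each of which $\Phi^q$ is weakly mixing. Let $\mu'$ be one of them, normalized. By Proposition~\ref{p:srb}, $\mu'=\int\nu_B\,d\Lambda'$, where $\Lambda'\le q\Lambda$ is stationary for $\PP^q$.

Let $\nu$ be a measure with bounded density with respect to $\mu'$, which acts on $\mathcal B$ with finite norm $\|\nu\|_*$. By~\eqref{e:spectral}, for bounded $\varphi\in\mathcal B$, the sequence $\nu(U^{qn}\varphi)$ is a trigonometric polynomial in $n$ plus an exponentially small error. By weak mixing, this polynomial is the constant $\nu(1)\mu'(\varphi)$. Therefore
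\begin{equation}\label{e:decay}
|\nu(U^{qn}\varphi)-\nu(1)\mu'(\varphi)|\le C\vartheta_1^n\|\nu\|_*\|\varphi\| .
\end{equation}
Taking $\nu=\psi\mu'$ gives exponential decay of correlations for Lipschitz observables. The H\"older case follows by smoothing at an exponentially small scale.

Finally, let $\mathc{W}$ run over the possible values of $(a_{-qp},\dots,a_0)$ for a fixed $p$. Conditioned on $\mathc{W}$, the measure $\mu'$ is a mixture of beams, with some law $\Lambda'_{\mathc{W}}$. Its norm as a functional is at most $\int V\,d\Lambda'_{\mathc{W}}$, and these integrals average to $\int V\,d\Lambda'<\infty$. By Lemma~\ref{l:stable}, functions of finitely many future letters that are bounded by one have uniformly bounded norm in $\mathcal B$. So~\eqref{e:decay} shows that the partition by $(a_0,\dots,a_{q-1})$ is weak Bernoulli for $(\Phi^q,\mu')$. It is generating, because the past letters determine the velocity, and the future letters then determine the position. By the theorem of Friedman and Ornstein~\cite{FO}, a system with a weak Bernoulli generator is Bernoulli.
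\end{proof}

\end{document}
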